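\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Large-data modified scattering for Hartree--Fock]{Large-Data Modified Scattering for Infinite-Rank Hartree--Fock Equations}
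\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove modified scattering in trace norm for the Hartree--Fock equation with repulsive Coulomb interaction in dimensions $d\ge2$. The initial density matrix may have any size and any rank, and is only required to have a finite second moment in position. The error is $o((\log t)^{-1/2})$. The asymptotic profile solves the resonant Hartree--Fock equation up to a self-adjoint perturbation which is integrable in logarithmic time. We remove this perturbation for two classes of large data: three-dimensional data with radial orbitals, for which we solve the resonant equation explicitly, and data close to rank one, for which we also obtain a power rate and optimal decay. Whether it can be removed for all data is left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hartree--Fock equations}
In the mean-field description of a system of fermions, the state is a nonnegative trace-class operator $\gamma(t)$ on $L^2(\RR^d)$, which evolves by
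\begin{equation}\label{eq:HF}
 \ii\partial_t\gamma=\bigl[-\tfrac12\Delta+V*\rho_\gamma-\alpha\mathsf X_\gamma,\gamma\bigr],\qquad \gamma(0)=\gamma_0 .
\end{equation}
The density is $\rho_\gamma(x)=\gamma(x,x)$, and the exchange operator $\mathsf X_\gamma$ has kernel $V(x-y)\gamma(x,y)$. Throughout the paper,
\[
 V(x)=|x|^{-1},\qquad d\ge2,\qquad \alpha\in\{0,1\}.
\]
Our subject is the Hartree--Fock equation, $\alpha=1$. The proof of the main theorem also covers the Hartree equation for density matrices, $\alpha=0$.

\subsection{Previous results}
For small data, modified scattering for the scalar Hartree equation goes back to Hayashi and Naumkin \cite{HN}; see also \cite{KP}. Pausader and Xie \cite{PX} recently proved it in three dimensions for data small in $\langle x\rangle^{-s}L^2$, $s>1/2$. Small density matrices without exchange were treated in \cite{NY,KS}, and small Hartree--Fock states of finite rank by Wada \cite{Wada} and Ikeda \cite{Ikeda}.

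Kawamoto, Lee, Yang and You \cite[Theorem 1.1]{KLYY} removed the restriction on the rank. With $n=\lfloor d/2\rfloor+1$, they assume that
\begin{equation}\label{eq:KLYY}
 \|\langle\nabla\rangle^n\gamma_0\langle\nabla\rangle^n\|_{\mathfrak S^1}+\|\langle x\rangle^n\gamma_0\langle x\rangle^n\|_{\mathfrak S^1}\ll1 .
\end{equation}
They prove that the density decays at the optimal rate, and that the profile approaches a solution of the resonant Hartree--Fock equation at a rate $t^{-3\delta}$, where $3\delta\le1/8$.

The large-data results known to us concern the scalar equation. Hirata \cite{Hirata} obtained weak convergence of a phase-corrected profile. Xie \cite{Xie} recently proved modified scattering in $L^2(\RR^3)$, without a rate, for all data in $H^1\cap\langle x\rangle^{-1}L^2$, also in the presence of external potentials. Her proof uses the Hartree energy to bound the gradient of the mean field in $L^2$, and then compares the solution with the evolution in the limiting field. Neither step is available with exchange. The Hartree--Fock interaction energy vanishes on all states of rank one, so it does not bound the field. The field is also operator valued, and it need not have a limit.

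\subsection{Modified scattering and resonant dynamics}
We use the half-density formulation of \cite{KLYY}. Let $\cH=L^2(\RR^d_y)$, with norm $|\cdot|$. We regard a Hilbert--Schmidt operator $u$ as the function $x\mapsto u(x,\cdot)$ in $L^2=L^2(\RR^d;\cH)$, so that $\rho_{uu^*}=|u|^2$. Define operators on $\cH$ by
\[
 P(e)=|e|^2I-\alpha|e\rangle\langle e|\quad(e\in\cH),\qquad A[u]=V*P(u).
\]
They satisfy $0\le P(e)\le|e|^2I$. By Lemma~\ref{lem:wp}, the equation
\begin{equation}\label{eq:kappa}
 \ii\partial_t\kappa=-\tfrac12\Delta\kappa+A[\kappa]\kappa,\qquad\kappa(0)=\kappa_0=\sqrt{\gamma_0},
\end{equation}
has a unique global solution. By the solution of \eqref{eq:HF} we mean $\gamma=\kappa\kappa^*$. Under \eqref{eq:KLYY} this is the solution of \cite{KLYY}.

In the time $\tau=\log t$, the resonant equation is
\begin{equation}\label{eq:res}
 \ii\partial_\tau\nu(\tau,v)=A[\nu(\tau)](v)\,\nu(\tau,v).
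\end{equation}
We read it as an equation in $\cH$ for almost every velocity $v$. For a solution, $|\nu(\tau,v)|$ does not depend on $\tau$, and $G=\nu\nu^*$ satisfies
\[
 \ii\partial_\tau G=[V*\rho_G-\alpha\mathsf X_G,G].
\]
This holds almost everywhere for the kernels, and in $\mathfrak S^1$ when $V*\rho_G$ is bounded. For any $\nu\in C([0,\infty);L^2)$, we measure the scattering error by
\[
 \Err_\nu(t)=\bigl\|\gamma(t)-\ee^{\ii t\Delta/2}\,\Gamma(\log t)\,\ee^{-\ii t\Delta/2}\bigr\|_{\mathfrak S^1},\qquad \Gamma=\mathcal F^{-1}\nu\nu^*\mathcal F .
\]

\subsection{Main results}
Our first theorem assumes neither smallness nor Sobolev regularity, and it needs only one weight in every dimension.

\begin{theorem}\label{thm:main}
Let $\gamma_0\ge0$ and $\langle x\rangle\gamma_0\langle x\rangle\in\mathfrak S^1$. Then
\begin{equation}\label{eq:entropy-main}
 \sup_{t\ge1}\int\rho_\gamma(t,x)\log\bigl(1+t^d\rho_\gamma(t,x)\bigr)\,\dd x<\infty .
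\end{equation}
There exist $\nu\in C([0,\infty);L^2)$ and bounded self-adjoint operators $B(\tau,v)$ on $\cH$ such that, for almost every $v$,
\begin{equation}\label{eq:resB}
 \ii\partial_\tau\nu=\bigl(A[\nu]+B\bigr)\nu,
\end{equation}
and
\begin{equation}\label{eq:B}
 \int_0^\infty\sup_{z\in\RR^d}\int_{|v-z|<1}\|B(\tau,v)\|_\op\,\dd v\,\dd\tau<\infty .
\end{equation}
The density $\rho_\infty=|\nu(\tau)|^2$ is independent of $\tau$, has integral $\Tr\gamma_0$, and satisfies $\int\rho_\infty\log(1+\rho_\infty)<\infty$. As $t\to\infty$,
\[
 \Err_\nu(t)+\|t^d\rho_\gamma(t,t\,\cdot)-\rho_\infty\|_{L^1}=o\bigl((\log t)^{-1/2}\bigr).
\]
\end{theorem}

Since $V*\rho_\infty$ is constant in $\tau$, condition \eqref{eq:B} says that $B$ is a short-range perturbation of the long-range generator $A[\nu]$. The theorem applies to every Slater determinant with finite variance. It also applies to the thermal states of \cite[Remark 1.3]{KLYY} for every chemical potential.

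The next two theorems give classes of large data for which $B=0$.

\begin{theorem}\label{thm:exact}
Let $\gamma_0$ be as in Theorem~\ref{thm:main}. In each of the following cases there is a solution $\nu$ of \eqref{eq:res} with $|\nu|^2=\rho_\infty$ and $\Err_\nu(t)=O((\log t)^{-1/2})$.
\begin{enumerate}
\item[(a)] $\alpha=0$. In this case $\nu(\tau)=\ee^{-\ii\tau V*\rho_\infty}\nu(0)$.
\item[(b)] $\alpha=1$, $d=3$, and the range of $\gamma_0$ consists of radial functions. In this case $\nu(\tau,v)=Y(\tau,|v|)\nu(0,v)$, where the unitary operator $Y$ is determined by
\begin{equation}\label{eq:Y}
 \partial_rY=\frac{\ii\tau}{r^2}\,Y\int_{|v|<r}P(\nu(0,v))\,\dd v,\qquad Y(\tau,\infty)=I .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rank}
Let $\alpha=1$, $\frac12<s\le1$, $0<a<\frac s2$, $R>0$, and let $1\le p_0<\infty$ satisfy $(d-2s)p_0<d$. There is $\epsilon_*=\epsilon_*(d,s,a,R,p_0)>0$ such that the following holds. Suppose that $\gamma_0\ge0$ and
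\begin{equation}\label{eq:rank}
 \|\langle x\rangle^s\gamma_0\langle x\rangle^s\|_{\mathfrak S^1}\le R,\qquad\Tr\gamma_0-\|\gamma_0\|_\op\le\epsilon_*^2 .
\end{equation}
Then \eqref{eq:res} has a solution $\nu\in C^1([0,\infty);L^2)$ with $V*|\nu|^2\in L^\infty$ such that, for $t\ge1$ and $1\le p\le p_0$,
\begin{equation}\label{eq:rank-concl}
 \Err_\nu(t)\lesssim t^{-a},\qquad\|\rho_\gamma(t)\|_{L^p}\lesssim t^{-d(1-1/p)} .
\end{equation}
If in addition $s=1$ and $\langle x\rangle^n\gamma_0\langle x\rangle^n\in\mathfrak S^1$, with $n=\lfloor d/2\rfloor+1$, then the decay estimate holds for all $1\le p\le\infty$, and $|\nu|^2\in L^\infty$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:KLYY} implies \eqref{eq:rank} with $s=R=1$. Theorem~\ref{thm:rank} therefore recovers the long-time conclusions of \cite[Theorem 1.1]{KLYY}, with any exponent below $1/2$ in place of $3\delta$. The largest eigenvalue of $\gamma_0$ is no longer required to be small.

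For general large data, we do not prove that $B$ can be taken to be zero, that the rate is a power of $t$, or that $\rho_\gamma$ decays like $t^{-d}$ in $L^\infty$. Our final-state construction needs the error to decay faster than nearby resonant solutions separate. We have no such control for general data, and no counterexample.
\end{remark}

\subsection{Half-density formulation}
For $t=\ee^\tau\ge1$, define the rescaled solution $w$ and the Fourier profile $f$ by
\[
 \kappa(t,x)=(\ii t)^{-d/2}\ee^{\ii|x|^2/(2t)}w(\tau,x/t),\qquad f(\tau)=\mathcal F\ee^{-\ii t\Delta/2}\kappa(t).
\]
Write $N(u)=A[u]u$. The homogeneity of $V$ and the formula for the free propagator give
\begin{equation}\label{eq:w}
 \ii\partial_\tau w=-\tfrac12\ee^{-\tau}\Delta w+N(w),\qquad f=\ee^{\frac\ii2\ee^{-\tau}\Delta}w .
\end{equation}
We have $|w(\tau,v)|^2=t^d\rho_\gamma(t,tv)$, and the Schatten--H\"older inequality gives
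\begin{equation}\label{eq:reduce}
 \Err_\nu(t)\le\bigl(\|f(\tau)\|+\|\nu(\tau)\|\bigr)\|f(\tau)-\nu(\tau)\| .
\end{equation}
Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{theorem}\label{thm:kappa}
Let $\langle x\rangle\kappa_0\in L^2$. Then $\int|w|^2\log(1+|w|^2)$ is bounded for $\tau\ge0$. There exist $\nu\in C([0,\infty);L^2)$ and self-adjoint $B$, satisfying \eqref{eq:resB} and \eqref{eq:B}, such that
\[
 \|w(\tau)-\nu(\tau)\|+\|f(\tau)-\nu(\tau)\|=o(\tau^{-1/2}).
\]
\end{theorem}

\subsection{Strategy of proof}
The pseudo-conformal law \cite{GV} shows that $\ee^{-\tau}\|\nabla w\|^2$ is integrable in $\tau$. This bounds the entropy of $|w|^2$, so that $w$ is close to its truncation in amplitude. Both the entropy bound and the truncation appear, for the scalar equation, in \cite{Xie}. We need a version in which the truncation level grows with time. As in the argument of Tsutsumi and Yajima \cite{TY}, we then test the solution against its own earlier value.

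To handle exchange, we split $A[w]$ at the shrinking scale $\ee^{-\tau/8}$. The long-range part is Lipschitz in $v$, by mass conservation alone. We remove it with a unitary propagator on $\cH$, of the kind used in \cite{KLYY}. The short-range part is a \emph{nonnegative} operator. The Cauchy--Schwarz inequality for this operator bounds its contribution by the degenerate interaction energy. No bound on the Hartree energy is used, and no limiting field. Finally, $B$ is integrable because its part linear in $w-\nu$ obeys the same testing estimate, while $\|w-\nu\|^2$ is itself integrable.

For radial orbitals in $\RR^3$, Newton's theorem turns the resonant equation into a linear equation in the radius. The mechanism is a continuum analogue of the bending flows of Kapovich and Millson \cite{KM}. Near rank one, we show that the linearized resonant flow is almost unitary, however large the solution is.

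\subsection{Notation}
The Fourier transform $\mathcal F$ is unitary, and inner products are linear in the second argument. We write $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $L^2(\RR^d;\cH)$ and $L^q(\RR^d;\cH)$. Norms of operator-valued functions are taken with $\|\cdot\|_\op$ inside. The scalar Sobolev and Strichartz inequalities extend to $\cH$-valued functions, by applying them to each coordinate and using Minkowski's inequality. We set $M=\|\kappa_0\|^2=\Tr\gamma_0$ and $\rho=|w|^2$. Constants may depend on the data unless we say otherwise.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the trilinear estimates and the Cauchy theory, and Section~\ref{sec:energy} the energy and entropy bounds. The testing estimate is proved in Section~\ref{sec:prop}, and Theorems~\ref{thm:kappa} and~\ref{thm:main} in Section~\ref{sec:scatt}. Sections~\ref{sec:exact} and~\ref{sec:rank} prove Theorems~\ref{thm:exact} and~\ref{thm:rank}.

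\section{Preliminaries}\label{sec:prelim}

\subsection{Trilinear estimates}
Let $[u]=\|V*|u|^2\|_{L^\infty}^{1/2}$, which is a norm. With primes denoting evaluation at $v'$, set
\[
 \cT(u_1,u_2,u_3)(v)=\int V(v-v')\bigl(\langle u_2',u_1'\rangle u_3(v)-\alpha\langle u_2',u_3(v)\rangle u_1'\bigr)\,\dd v' .
\]
Then $N(u)=\cT(u,u,u)$ and $|\cT(u_1,u_2,u_3)|\le2\bigl(V*(|u_1||u_2|)\bigr)|u_3|$. For $0<s<1$ we shall use the identity
\begin{equation}\label{eq:diff}
 \||\nabla|^su\|^2=c_{d,s}\int\|u(\cdot+z)-u\|^2|z|^{-d-2s}\,\dd z .
\end{equation}
For $s=1$ we use difference quotients instead.

\begin{lemma}\label{lem:tri}
For each $i\in\{1,2,3\}$ and $0<s\le1$,
\begin{gather}
 \|\cT(u_1,u_2,u_3)\|\le2\|u_i\|\prod_{j\ne i}[u_j],\label{eq:tri}\\
 \|N(u)-N(\tilde u)\|\le6\max([u],[\tilde u])^2\|u-\tilde u\|,\qquad
 \||\nabla|^sN(u)\|\le6[u]^2\||\nabla|^su\|.\label{eq:lip}
\end{gather}
Moreover, if $\frac{2d}{d-1}<q<\infty$, there is $b=b(d,q)\in(0,1)$ such that
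\begin{equation}\label{eq:hardy}
 [u]^2\le C_d\|u\|\|\nabla u\|,\qquad[u]\le C_{d,q}\|u\|^b\|u\|_q^{1-b}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(V*(|u_1||u_2|))^2\le(V*|u_1|^2)(V*|u_2|^2)$. This proves \eqref{eq:tri} for $i=3$. For $i=1$, use also
\[
 \int(V*|u_1|^2)|u_3|^2=\int|u_1|^2(V*|u_3|^2)\le\|u_1\|^2[u_3]^2 .
\]
The case $i=2$ is the same. The first bound in \eqref{eq:lip} follows by trilinearity. The second follows from the first and \eqref{eq:diff}, because $N$ commutes with translations.

For the first bound in \eqref{eq:hardy}, integrate by parts using $\dv(v/|v|)=(d-1)V$. For the second, H\"older's inequality gives
\[
 [u]^2\le\ell^{-1}\|u\|^2+C\ell^{\,d-1-2d/q}\|u\|_q^2
\]
for every $\ell>0$, and we optimize in $\ell$.
\end{proof}

\subsection{Well-posedness}

\begin{lemma}\label{lem:wp}
Let $r_0=4d/(2d-1)$. For $\kappa_0\in L^2$, equation \eqref{eq:kappa} has a unique solution in $C([0,\infty);L^2)\cap L^8_{\rm loc}([0,\infty);L^{r_0})$, and $\|\kappa(t)\|$ is constant. If $\langle x\rangle^s\kappa_0\in L^2$, where $0<s<1$ or $s\in\mathbb N$, then $w\in C([0,\infty);H^s)$. For $s\le1$, we have $\||\nabla|^sw(0)\|\le C(M)\||x|^s\kappa_0\|$.
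\end{lemma}

\begin{proof}
The pair $(8,r_0)$ is Schr\"odinger admissible. On a time interval $J$, the Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
 \|\cT(u_1,u_2,u_3)\|_{L^{8/7}_JL^{r_0'}}\le C|J|^{1/2}\prod_j\|u_j\|_{L^8_JL^{r_0}} .
\]
The usual contraction argument \cite[Chapter 4]{Caz} gives a unique solution for a time depending only on $M$. The mass is conserved because $A[\kappa]$ is self-adjoint, so the solution is global. The fixed-point map is a polynomial. Hence the solution map from $L^2$ to $C([0,T];L^2)$ is smooth over $\RR$ and Lipschitz on bounded sets.

By Galilean invariance, the datum $\ee^{\ii z\cdot x}\kappa_0$ has rescaled solution $w(\tau,v-z)$. Therefore
\[
 \sup_{0\le\tau\le T}\|w(\tau,\cdot-z)-w(\tau)\|\le C(M,T)\|(\ee^{\ii z\cdot x}-1)\kappa_0\| .
\]
This gives the stated bound. For $0<s<1$, it also gives continuity in $H^s$, by \eqref{eq:diff} and dominated convergence. For $s\in\mathbb N$, the map $z\mapsto\ee^{\ii z\cdot x}\kappa_0$ is $C^s$ with values in $L^2$. Hence $z\mapsto w(\cdot,\cdot-z)$ is $C^s$ with values in $C([0,T];L^2)$.
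\end{proof}

\section{Energy estimates}\label{sec:energy}

In Sections~\ref{sec:energy}--\ref{sec:exact} we assume $\langle x\rangle\kappa_0\in L^2$. By Lemmas~\ref{lem:tri} and~\ref{lem:wp}, $w$ and $N(w)$ are continuous with values in $H^1$, and $w$ is $C^1$ with values in $H^{-1}$. To justify computations we use $w_\varepsilon=\ee^{\varepsilon\Delta}w$. It solves \eqref{eq:w} with $N_\varepsilon=\ee^{\varepsilon\Delta}N(w)$ in place of $N(w)$. Locally uniformly in $\tau$, we have $w_\varepsilon\to w$ and $N_\varepsilon\to N(w)$ in $H^1$. Set
\[
 k(\tau)=\ee^{-\tau}\|\nabla w(\tau)\|^2,\qquad Q(u)=\langle u,A[u]u\rangle\ge0 .
\]

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
 \sup_{\tau\ge0}\bigl(k(\tau)+Q(w(\tau))\bigr)+\int_0^\infty k\,\dd\tau<\infty .
\end{equation}
Moreover, in the sense of distributions,
\begin{equation}\label{eq:cont}
 \partial_\tau P(w)=-\ii[A[w],P(w)]-\ee^{-\tau}\dv\cJ,\qquad\|\cJ\|_\op\le C|w||\nabla w| .
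\end{equation}
In particular, $\ee^{-\tau}\|\cJ(\tau)\|_{L^1}\le C\ee^{-\tau/2}$.
\end{lemma}

\begin{proof}
The derivative of $Q$ at $u$ is $4\Re\langle N(u),\cdot\rangle$. Thus
\begin{align*}
 \tfrac{\dd}{\dd\tau}\|\nabla w_\varepsilon\|^2&=2\Im\langle\nabla w_\varepsilon,\nabla N_\varepsilon\rangle,\\
 \tfrac{\dd}{\dd\tau}Q(w_\varepsilon)&=-2\ee^{-\tau}\Im\langle\nabla w_\varepsilon,\nabla N(w_\varepsilon)\rangle+4\Im\langle N(w_\varepsilon),N_\varepsilon\rangle .
\end{align*}
Letting $\varepsilon\to0$ gives $\frac{\dd}{\dd\tau}(k+Q(w))=-k$, which proves \eqref{eq:energy}. Differentiating $|w_\varepsilon\rangle\langle w_\varepsilon|$ and passing to the limit gives \eqref{eq:cont}, with
\[
 \cJ=(\Tr\cJ_0)I-\alpha\cJ_0,\qquad\cJ_0=\tfrac1{2\ii}\bigl(|\nabla w\rangle\langle w|-|w\rangle\langle\nabla w|\bigr).\qedhere
\]
\end{proof}

The first bound in the next lemma is the vector-valued form of the entropy estimate in \cite{Xie}.

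\begin{lemma}\label{lem:entropy}
Let $\mu(\tau)=\int_{\{\rho>\ee^{\tau/16}\}}\rho(\tau,v)\,\dd v$. Then
\[
 \sup_{\tau\ge0}\int\rho\log(1+\rho)\,\dd v<\infty,\qquad\int_0^\infty\mu(\tau)\,\dd\tau<\infty .
\]
\end{lemma}

\begin{proof}
Let $\Phi(x)=(1+x)\log(1+x)-x\ge0$, so that $x\Phi'(x)-\Phi(x)=x-\log(1+x)$. Fix $c\ge0$, and put
\[
 \lambda=\ee^{c\tau},\qquad\rho_\varepsilon=|w_\varepsilon|^2,\qquad j_\varepsilon=\Im\langle w_\varepsilon,\nabla w_\varepsilon\rangle_\cH .
\]
Since $\partial_\tau\rho_\varepsilon=-\ee^{-\tau}\dv j_\varepsilon+2\Im\langle w_\varepsilon,N_\varepsilon\rangle_\cH$, we have
\begin{multline*}
 \frac{\dd}{\dd\tau}\int\lambda\Phi(\rho_\varepsilon/\lambda)+c\int\bigl(\rho_\varepsilon-\lambda\log(1+\rho_\varepsilon/\lambda)\bigr)\\
 =\ee^{-\tau}\int\frac{\nabla\rho_\varepsilon\cdot j_\varepsilon}{\lambda+\rho_\varepsilon}+2\Im\bigl\langle\log(1+\rho_\varepsilon/\lambda)w_\varepsilon,N_\varepsilon\bigr\rangle .
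\end{multline*}
The first term on the right is at most $k$, because $|\nabla\rho_\varepsilon\cdot j_\varepsilon|\le\rho_\varepsilon|\nabla w_\varepsilon|^2$. By Sobolev embedding, the second converges to $2\Im\int\log(1+\rho/\lambda)\langle w,A[w]w\rangle_\cH=0$. Hence
\[
 \int\lambda\Phi(\rho/\lambda)\,\dd v+c\int_0^\tau\!\!\int\bigl(\rho-\lambda\log(1+\rho/\lambda)\bigr)\,\dd v\,\dd\sigma\le\int\Phi(\rho(0))\,\dd v+\int_0^\infty k .
\]
The right side is finite since $w(0)\in H^1$. The choice $c=0$ gives the first bound. For the second, take $c=1/16$. The function $x-\log(1+x)$ is nonnegative, and is at least $x/4$ for $x\ge1$.
\end{proof}

\section{Unitary propagator and error estimate}\label{sec:prop}

Let $\ell=\ell(\tau)=\ee^{-\tau/8}$ and $V_\ell=\min(V,\ell^{-1})$. The function $V_\ell$ is Lipschitz with constant $\ell^{-2}=\ee^{\tau/4}$, and $\|V-V_\ell\|_{L^1}\le C\ell^{d-1}\le C\ell$. We split
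\[
 A[w]=A^\sharp+A^\flat,\qquad A^\sharp=V_\ell*P(w),\qquad A^\flat=(V-V_\ell)*P(w).
\]
Both parts are nonnegative. Therefore
\begin{equation}\label{eq:flat}
 \langle w,A^\flat w\rangle\le Q(w)\le C,\qquad\|A^\flat(\tau)\|_{L^1}\le C\ee^{-\tau/8}.
\end{equation}
The operator $A^\sharp(\tau,v)$ is norm continuous in $\tau$, uniformly in $v$. It is Lipschitz in $v$ with constant $M\ee^{\tau/4}$. Let $\cU(\sigma,\tau)=\cU(\sigma,\tau;v)$ be the unitary propagator on $\cH$ defined by
\[
 \ii\partial_\sigma\cU(\sigma,\tau)=A^\sharp(\sigma)\,\cU(\sigma,\tau),\qquad\cU(\tau,\tau)=I .
\]
By Duhamel's formula and unitarity, $\cU(\sigma,\tau)$ is Lipschitz in $v$ with constant $4M\ee^{\sigma/4}$ when $\sigma\ge\tau$. Taking difference quotients, we obtain
\begin{equation}\label{eq:gradU}
 \|\nabla(\cU(\sigma,\tau)\varphi)\|\le\|\nabla\varphi\|+C\ee^{\sigma/4}\|\varphi\|,\qquad\sigma\ge\tau .
\end{equation}
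Define
\[
 h(\tau)=\frac12\int_\tau^\infty\ee^{-(\sigma-\tau)/2}\sqrt{k(\sigma)}\,\dd\sigma .
\]
By \eqref{eq:energy} and Young's inequality, $h\in L^2(0,\infty)\cap L^\infty(0,\infty)$.

\begin{lemma}\label{lem:test}
For $\varphi\in H^1\cap L^\infty$ and $\sigma\ge\tau\ge0$,
\[
 \bigl|\langle\varphi,\cU(\tau,\sigma)w(\sigma)-w(\tau)\rangle\bigr|\le\ee^{-\tau/2}h(\tau)\|\nabla\varphi\|+C\ee^{-\tau/16}\bigl(\|\varphi\|+\|\varphi\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
Put $\psi(\sigma)=\cU(\sigma,\tau)\varphi$. Then $|\psi|=|\varphi|$ pointwise, and the quantity to be estimated is $|\langle\psi(\sigma),w(\sigma)\rangle-\langle\psi(\tau),w(\tau)\rangle|$. The function $\psi$ is $C^1$ in $L^2$ and locally bounded in $H^1$. Pairing it with $w_\varepsilon$ and letting $\varepsilon\to0$, we find
\[
 \ii\frac{\dd}{\dd\sigma}\langle\psi,w\rangle=\tfrac12\ee^{-\sigma}\langle\nabla\psi,\nabla w\rangle+\langle\psi,A^\flat w\rangle .
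\]
By \eqref{eq:gradU}, the first term is bounded by
\[
 \tfrac12\ee^{-\sigma/2}\sqrt{k(\sigma)}\,\|\nabla\varphi\|+C\ee^{-\sigma/4}\|\varphi\| .
\]
For the second we use $A^\flat\ge0$ and \eqref{eq:flat}:
\[
 |\langle\psi,A^\flat w\rangle|\le\langle\psi,A^\flat\psi\rangle^{1/2}\langle w,A^\flat w\rangle^{1/2}\le C\|\varphi\|_\infty\|A^\flat\|_{L^1}^{1/2}\le C\ee^{-\sigma/16}\|\varphi\|_\infty .
\]
Integration over $[\tau,\infty)$ proves the lemma.
\end{proof}

\section{Modified scattering}\label{sec:scatt}

\subsection{Proof of Theorem~\ref{thm:kappa}}
\begin{proof}
The entropy bound is in Lemma~\ref{lem:entropy}. Set
\[
 g(\tau)=\mu(\tau)+k(\tau)+h(\tau)^2+\ee^{-\tau/32},\qquad g_*(\sigma)=\inf_{0\le\tau\le\sigma}g(\tau).
\]
By Lemmas~\ref{lem:energy} and~\ref{lem:entropy}, $g\in L^1(0,\infty)$. The function $g_*\le g$ is nonincreasing, so $g_*(\sigma)=o(1/\sigma)$.

\emph{Step 1: convergence.} Let $\varphi_\tau(v)$ be the projection of $w(\tau,v)$ onto the closed ball of radius $\ee^{\tau/32}$ in $\cH$. This projection is $1$-Lipschitz. Hence
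\begin{equation}\label{eq:trunc}
 \|\varphi_\tau\|_\infty\le\ee^{\tau/32},\qquad\|\nabla\varphi_\tau\|\le\ee^{\tau/2}\sqrt{k(\tau)},\qquad\|w(\tau)-\varphi_\tau\|^2\le\mu(\tau).
\end{equation}
For $\sigma\ge\tau$, the functions $\cU(\tau,\sigma)w(\sigma)$ and $w(\tau)$ have the same $L^2$ norm. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:key}
\begin{aligned}
 \|\cU(\tau,\sigma)w(\sigma)-\varphi_\tau\|^2
 &=\|w(\tau)-\varphi_\tau\|^2-2\Re\langle\varphi_\tau,\cU(\tau,\sigma)w(\sigma)-w(\tau)\rangle\\
 &\le\mu(\tau)+2h(\tau)\sqrt{k(\tau)}+C\ee^{-\tau/32}\le Cg(\tau).
\end{aligned}
\end{equation}
Thus, for all $\sigma\ge\tau$, the function $\cU(0,\sigma)w(\sigma)$ lies within $C\sqrt{g(\tau)}$ of $\cU(0,\tau)\varphi_\tau$. Since $\inf g=0$, it converges in $L^2$ to some $\omega_\infty$ as $\sigma\to\infty$. Define $\nu(\tau)=\cU(\tau,0)\omega_\infty$ and $\rho_\infty=|\omega_\infty|^2$. Then $\nu$ is continuous in $L^2$, and
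\begin{equation}\label{eq:wnu}
 \|w(\sigma)-\nu(\sigma)\|^2\le Cg_*(\sigma).
\end{equation}

To compare $f$ with $w$, use $\|(\ee^{\frac\ii2\ee^{-\sigma}\Delta}-1)\psi\|\le\ee^{-\sigma/2}\|\nabla\psi\|$ with $\psi=\cU(\sigma,\tau)\varphi_\tau$. By \eqref{eq:gradU}, \eqref{eq:trunc} and \eqref{eq:key},
\[
 \|f(\sigma)-w(\sigma)\|\le2\|w(\sigma)-\psi\|+\sqrt{k(\tau)}+C\ee^{-\sigma/4}\le C\sqrt{g(\tau)}
\]
for every $\tau\le\sigma$. Together with \eqref{eq:wnu}, this gives the stated rate.

\emph{Step 2: the equation for $\nu$.} We have $\ii\partial_\tau\nu=A^\sharp\nu$. The operator $A[\nu](v)$ is defined for all $\tau$ whenever $(V*\rho_\infty)(v)<\infty$, hence for almost every $v$. So \eqref{eq:resB} holds with
\[
 B=A^\sharp-A[\nu]=B_1-(V-V_\ell)*P(\nu),\qquad B_1=V_\ell*\bigl(P(w)-P(\nu)\bigr).
\]
The term $(V-V_\ell)*P(\nu)$ has $L^1$ norm at most $C\ee^{-\tau/8}$. To prove \eqref{eq:B}, it suffices to show that
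\begin{equation}\label{eq:B1}
 \int_\Omega\|B_1(\tau,v)\|_\op\,\dd v\le Cg(\tau)
\end{equation}
uniformly over unit balls $\Omega$.

Fix $\tau$ and $\Omega$. Choose measurable unit vectors $e(v)$ and signs $\varsigma(v)$ with $\varsigma\langle e,B_1e\rangle_\cH\ge\frac12\|B_1\|_\op$. This can be done by selecting from a countable dense subset of the unit sphere of $\cH$. Since $\langle e,P(u)e\rangle_\cH=\langle u,P(e)u\rangle_\cH$, we get
\[
 \frac12\int_\Omega\|B_1\|_\op\le\langle w,\Theta w\rangle-\langle\nu,\Theta\nu\rangle,\qquad\Theta=V_\ell*\bigl(\mathbf 1_\Omega\,\varsigma P(e)\bigr).
\]
The operator $\Theta$ is self-adjoint, bounded by a dimensional constant, and Lipschitz with constant $C\ee^{\tau/4}$. With $\delta=\nu(\tau)-w(\tau)$, write
\[
 \langle\nu,\Theta\nu\rangle-\langle w,\Theta w\rangle=2\Re\langle\Theta\varphi_\tau,\delta\rangle+2\Re\langle\Theta(w-\varphi_\tau),\delta\rangle+\langle\delta,\Theta\delta\rangle .
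\]
The last two terms are $O(g(\tau))$ by \eqref{eq:trunc} and \eqref{eq:wnu}. For the first, apply Lemma~\ref{lem:test} to $\varphi=\Theta\varphi_\tau$ and let $\sigma\to\infty$, noting that $\cU(\tau,\sigma)w(\sigma)\to\nu(\tau)$. Since $\|\nabla\varphi\|\le C\ee^{\tau/2}\sqrt k+C\ee^{\tau/4}$ and $\|\varphi\|_\infty\le C\ee^{\tau/32}$, we obtain
\[
 |\langle\Theta\varphi_\tau,\delta\rangle|\le C\bigl(h\sqrt k+\ee^{-\tau/4}h+\ee^{-\tau/32}\bigr)\le Cg(\tau).
\]
This proves \eqref{eq:B1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Theorem~\ref{thm:kappa} applies because $\|\langle x\rangle\kappa_0\|^2=\Tr\langle x\rangle\gamma_0\langle x\rangle$. Its entropy bound becomes \eqref{eq:entropy-main} after a change of variables. We have $\|\rho(\tau)-\rho_\infty\|_{L^1}\le2\sqrt M\|w(\tau)-\nu(\tau)\|$. This gives the rate for the density and $\int\rho_\infty=M$. Fatou's lemma gives $\int\rho_\infty\log(1+\rho_\infty)<\infty$. The estimate for $\Err_\nu$ follows from \eqref{eq:reduce}.
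\end{proof}

\section{Exact resonant dynamics}\label{sec:exact}

\subsection{Changing the generator}
Let $c>0$, and let $m\ge0$ be a function with $\|m\|_{L^1+L^\infty}\le C\ee^{-c\tau}$. The entropy bound for $\rho_\infty$ gives
\begin{equation}\label{eq:small-set}
 \int\min(2,m)^2\rho_\infty\le4\int_{\{\rho_\infty>\ee^{c\tau/2}\}}\rho_\infty+2\int m\min(\rho_\infty,\ee^{c\tau/2})\le\frac{C'}{1+\tau}.
\end{equation}

\begin{lemma}\label{lem:change}
Let $\tilde A(\tau,v)$ be self-adjoint and measurable, and assume that $\|\tilde A(\tau)-A^\sharp(\tau)\|_{L^1+L^\infty}\le C\ee^{-c\tau}$ for some $c>0$. Let $\ii\partial_\tau U=\tilde AU$ and $U(0)=I$. Then there is $\omega\in L^2$ with $|\omega|^2=\rho_\infty$ such that
\[
 \|w(\tau)-U(\tau)\omega\|+\|f(\tau)-U(\tau)\omega\|\le C(1+\tau)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be as in Section~\ref{sec:scatt}. Then $\partial_\tau(U^*\nu)=\ii U^*(\tilde A-A^\sharp)\nu$. The function $m(\tau,v)=\int_\tau^\infty\|\tilde A-A^\sharp\|_\op\,\dd\sigma$ has norm $O(\ee^{-c\tau})$ in $L^1+L^\infty$. Hence $U^*\nu$ converges for almost every $v$ to some $\omega$, and $|U^*\nu-\omega|\le\min(2,m)\sqrt{\rho_\infty}$. Now apply \eqref{eq:small-set} and Theorem~\ref{thm:kappa}.
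\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(a)}
\begin{proof}
For $\alpha=0$, equation \eqref{eq:cont} is the continuity equation for $\rho$. Integrating it over $[\tau,\infty)$ against translates of the fixed function $V_{\ell(\tau)}$ gives
\[
 \|V_{\ell(\tau)}*(\rho(\tau)-\rho_\infty)\|_{L^\infty}\le C\ee^{\tau/4}\ee^{-\tau/2}.
\]
Also $\|(V-V_\ell)*\rho_\infty\|_{L^1}\le C\ee^{-\tau/8}$. So Lemma~\ref{lem:change} applies to $\tilde A=V*\rho_\infty$. The function $\ee^{-\ii\tau V*\rho_\infty}\omega$ solves \eqref{eq:res}, and \eqref{eq:reduce} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(b)}
\begin{proof}
The datum $\kappa_0$ is radial in $x$, so $w$ is radial by uniqueness. Write $r=|v|$. By Newton's theorem,
\begin{equation}\label{eq:newton}
 A(\tau,r):=A[w]=\int_r^\infty\cM(\tau,r')\,\frac{\dd r'}{r'^2},\qquad\cM(\tau,r)=\int_{|v|<r}P(w)\,\dd v .
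\end{equation}
Let $\ii\partial_\tau U=AU$ and $U(0)=I$. Then $U$ is $C^1$ for $r>0$, and $U(\tau,\infty)=I$. By \eqref{eq:flat}, Lemma~\ref{lem:change} applies to $\tilde A=A$. Let $\omega$ be the function it provides. In this proof, $L^1_r$ denotes $L^1((0,\infty),\dd r)$.

\emph{Step 1: asymptotics of $U$.} Since $\partial_rA=-r^{-2}\cM$ commutes with $\cM$, we have $\partial_r[A,\cM]=4\pi r^2[A,P(w)]$. Also $[A,\cM]\to0$ as $r\to0$, because $A$ is bounded. Integrating \eqref{eq:cont} over balls therefore gives
\[
 \partial_\tau\cM=-\ii[A,\cM]-4\pi r^2\ee^{-\tau}\cJ_r,
\]
where $\cJ_r$ is the radial component of $\cJ$. So $\tilde\cM=U^*\cM U$ satisfies $\|\partial_\tau\tilde\cM\|_{L^1_r}\le C\ee^{-\tau/2}$. It has a self-adjoint limit $\cM_\infty(r)$, with
\begin{equation}\label{eq:Minf}
 \|\tilde\cM(\tau)-\cM_\infty\|_{L^1_r}\le C\ee^{-\tau/2},\qquad\|\cM_\infty(r)\|_\op\le\int_{|v|<r}\rho_\infty .
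\end{equation}
Next, $\partial_\tau(U^*\partial_rU)=-\ii U^*(\partial_rA)U=\ii r^{-2}\tilde\cM$. Hence
\begin{equation}\label{eq:S}
 \partial_rU=\ii r^{-2}US,\qquad S=\int_0^\tau\tilde\cM\,\dd\sigma=\tau\cM_\infty+S_0+O_{L^1_r}(\ee^{-\tau/2}),
\end{equation}
where $S_0=\int_0^\infty(\tilde\cM-\cM_\infty)\,\dd\sigma\in L^1_r$ is self-adjoint. Define the unitary operator $Z(\tau,r)$ by
\[
 \partial_rZ=\ii r^{-2}Z(\tau\cM_\infty+S_0),\qquad Z(\tau,\infty)=I .
\]
The coefficient is integrable on $[r,\infty)$ for each $r>0$, so $Z$ exists and is smooth in $\tau$. Integrating $\partial_r(UZ^*)$ from infinity, we get
\[
 \|U-Z\|_\op\le Cr^{-2}\ee^{-\tau/2}.
\]
Set $\nu=Z\omega$. Since $|v|^{-2}\in L^1(\RR^3)+L^\infty(\RR^3)$, Lemma~\ref{lem:change} and \eqref{eq:small-set} yield $\|f(\tau)-\nu(\tau)\|\le C(1+\tau)^{-1/2}$. By \eqref{eq:reduce}, this is the stated rate.

\emph{Step 2: $\nu$ solves \eqref{eq:res}.} From \eqref{eq:S},
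\[
 \partial_r\tilde\cM=4\pi r^2P(U^*w)-\ii r^{-2}[S,\tilde\cM],
\]
and
\[
 [S,\tilde\cM]=\tau[\cM_\infty,\tilde\cM-\cM_\infty]+[S_0,\tilde\cM]+O_{L^1_r}(\ee^{-\tau/2}).
\]
By \eqref{eq:Minf} and dominated convergence, this commutator tends to $[S_0,\cM_\infty]$ in $L^1_r$ as $\tau\to\infty$. Since $U^*w\to\omega$ in $L^2$, we conclude that $\cM_\infty$ is locally absolutely continuous on $(0,\infty)$, with
\[
 \partial_r\cM_\infty=4\pi r^2P(\omega)-\ii r^{-2}[S_0,\cM_\infty].
\]
It follows that $\partial_r(Z\cM_\infty Z^*)=4\pi r^2P(\nu)$ for every $\tau$. By \eqref{eq:Minf}, $\cM_\infty(r)\to0$ as $r\to0$. Therefore
\begin{equation}\label{eq:ZMZ}
 Z\cM_\infty Z^*=\int_{|v|<r}P(\nu(\tau,v))\,\dd v .
\end{equation}
On the other hand, the equation for $Z$ gives
\[
 \partial_r\bigl(\ii(\partial_\tau Z)Z^*\bigr)=-r^{-2}Z\cM_\infty Z^*,
\]
and $\partial_\tau Z$ vanishes at $r=\infty$. By \eqref{eq:ZMZ} and Newton's theorem, $\ii(\partial_\tau Z)Z^*=A[\nu]$. This is \eqref{eq:res}.

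Finally, $Y=Z(\tau)Z(0)^*$ satisfies $\partial_rY=\ii\tau r^{-2}YZ(0)\cM_\infty Z(0)^*$. By \eqref{eq:ZMZ} at $\tau=0$, this is \eqref{eq:Y}.
\end{proof}

\section{Data close to rank one}\label{sec:rank}

In this section $\alpha=1$. Let $e\in\cH$ be a unit vector, and let $\Pi$ be the orthogonal projection onto $e^\perp$.

\subsection{The linearized resonant flow}

\begin{lemma}\label{lem:skew}
Let $u,\delta\in L^2$ and $[u]<\infty$. Then $\langle\Pi u,N(u)\rangle$ is real, and
\[
 \|N(u)\|\le6[u]^2\|\Pi u\|,\qquad|\Im\langle\delta,N'(u)\delta\rangle|\le4[u][\Pi u]\|\delta\|^2,
\]
where $N'(u)\delta=\cT(\delta,u,u)+\cT(u,\delta,u)+\cT(u,u,\delta)$.
\end{lemma}

\begin{proof}
The quantities $\langle\Pi u,N(u)\rangle$, $\langle\delta,\cT(\delta,u,u)\rangle$ and $\langle\delta,\cT(u,u,\delta)\rangle$ are double integrals in $(v,v')$. Each equals its complex conjugate, after exchanging $v$ and $v'$ where necessary. So all three are real.

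The function $u_1=u-\Pi u$ takes values in $\mathbb Ce$. The direct and exchange terms then cancel, so that $\cT(u_1,\delta,u_1)=0$ for every $\delta$. In particular $N(u_1)=0$, and the first bound follows from \eqref{eq:lip}. Also,
\[
 \cT(u,\delta,u)=\cT(\Pi u,\delta,u)+\cT(u_1,\delta,\Pi u),
\]
and the second bound follows from \eqref{eq:tri}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}
\begin{proof}
Choose $e$ to be the complex conjugate of a normalized eigenfunction for the largest eigenvalue of $\gamma_0$. Then $\|\Pi\kappa_0\|^2=\Tr\gamma_0-\|\gamma_0\|_\op=:\epsilon^2$. Because $\langle\Pi u,N(u)\rangle$ is real, the norm $\|\Pi u\|$ is conserved by \eqref{eq:kappa} and by \eqref{eq:res}. Thus $\|\Pi w\|=\|\Pi f\|=\epsilon$.

We may increase $p_0$ so that $q=2p_0>\frac{2d}{d-1}$. The hypothesis on $p_0$ gives
\begin{equation}\label{eq:GN}
 \|u\|_q\le C\|u\|^{1-\vartheta}\||\nabla|^su\|^\vartheta,\qquad\vartheta=\frac ds\Bigl(\frac12-\frac1q\Bigr)\in(0,1).
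\end{equation}
Put $\beta=s(1-\vartheta)/2$, and fix $0<L\le\min(\beta/4,\,s/2-a)$. In Step 3 we also require $L$ to be small in terms of $d$. For a constant $K$ chosen below, let
\[
 \mathcal K=\{u:\|u\|^2\le R,\ \|u\|_q\le K,\ \|\Pi u\|\le\epsilon\}.
\]
This set is convex. We write $C_R$ for constants independent of $K$ and $\epsilon$, and $C_K$ for constants independent of $\epsilon$.

By \eqref{eq:hardy}, $[u]\le C_K$ and $[\Pi u]\le C_K\epsilon^b$ on $\mathcal K$. So for small $\epsilon_*$ we have $4[u][\Pi u]\le L$ on $\mathcal K$. Integrating Lemma~\ref{lem:skew} along segments gives
\begin{equation}\label{eq:oneside}
 |\Im\langle u-\tilde u,N(u)-N(\tilde u)\rangle|\le L\|u-\tilde u\|^2,\qquad u,\tilde u\in\mathcal K .
\end{equation}

\emph{Step 1: bootstrap.} Suppose that $\|w\|_q+\|f\|_q\le K$ on $[0,T]$, so that $w,f\in\mathcal K$ there. Let $D(\tau)=\||\nabla|^sw\|=\||\nabla|^sf\|$. Translates of $w$ solve \eqref{eq:w} and lie in $\mathcal K$. By \eqref{eq:oneside},
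\[
 \|w(\tau,\cdot+z)-w(\tau)\|\le\ee^{L\tau}\|w(0,\cdot+z)-w(0)\| .
\]
Hence $D(\tau)\le C_R\ee^{L\tau}$, by \eqref{eq:diff} and Lemma~\ref{lem:wp}. For every $u$,
\[
 \|(\ee^{\frac\ii2\ee^{-\tau}\Delta}-1)u\|\le2\ee^{-s\tau/2}\||\nabla|^su\| .
\]
With \eqref{eq:GN}, this gives $\|f-w\|_q\le C\ee^{-\beta\tau}D\le C_R$. The profile satisfies
\begin{equation}\label{eq:f}
 \ii\partial_\tau f=N(f)+\cE,\qquad\cE=\ee^{\frac\ii2\ee^{-\tau}\Delta}N(w)-N(f).
\end{equation}
By \eqref{eq:lip} and Lemma~\ref{lem:skew},
\begin{equation}\label{eq:E}
 \|\cE\|\le C_K\min(\epsilon,\ee^{-s\tau/2}D),\qquad\||\nabla|^s\cE\|\le C_KD .
\end{equation}
Bounding the minimum by the geometric mean and using \eqref{eq:GN}, we get
\[
 \|\cE\|_q\le C_K\epsilon^{(1-\vartheta)/2}\ee^{-\beta\tau/4}.
\]
Since $A[f]$ is self-adjoint, \eqref{eq:f} gives, for almost every $v$,
\begin{equation}\label{eq:pointwise}
 |f(\tau,v)|\le|f(0,v)|+\int_0^\tau|\cE(\sigma,v)|\,\dd\sigma .
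\end{equation}
It follows that $\|w\|_q+\|f\|_q\le C_R+C_K\epsilon^{(1-\vartheta)/2}$ on $[0,T]$. We take $C_R$ large enough to bound the left side at $\tau=0$ as well. Choose $K=4C_R$, and then $\epsilon_*$ so small that the right side is at most $K/2$. By continuity, all the bounds above hold for every $\tau\ge0$. The decay estimate in \eqref{eq:rank-concl} follows from
\[
 \|\rho_\gamma(t)\|_{L^p}=t^{-d(1-1/p)}\|w(\tau)\|_{2p}^2 .
\]

\emph{Step 2: the resonant solution.} We have $|\cT(u_1,u_2,u_3)|\le2[u_1][u_2]|u_3|$. So, by \eqref{eq:hardy}, $N$ is Lipschitz on bounded subsets of $L^2\cap L^q$. Since $|\nu|$ is conserved pointwise, \eqref{eq:res} is globally well posed in this space in both time directions, and its flow preserves $\mathcal K$.

For $j\in\mathbb N$, let $\nu_j$ be the solution with $\nu_j(j)=f(j)$. By \eqref{eq:oneside}, \eqref{eq:f} and \eqref{eq:E},
\[
 \|\nu_j(\tau)-f(\tau)\|\le\int_\tau^j\ee^{L(\sigma-\tau)}\|\cE(\sigma)\|\,\dd\sigma\le C\ee^{-(s/2-L)\tau},\qquad0\le\tau\le j .
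\]
Here we used $2L<s/2$. For $j'\ge j\ge\tau$, a second application of \eqref{eq:oneside} gives
\[
 \|\nu_{j'}(\tau)-\nu_j(\tau)\|\le\ee^{L(j-\tau)}\|\nu_{j'}(j)-f(j)\|\le C\ee^{-(s/2-2L)j}.
\]
Thus $\nu_j$ converges in $L^2$, locally uniformly in $\tau$, to a function $\nu$ with values in $\mathcal K$. By \eqref{eq:lip}, $\nu$ is $C^1$ in $L^2$ and solves \eqref{eq:res}. It satisfies $\|f(\tau)-\nu(\tau)\|\le C\ee^{-a\tau}$, and \eqref{eq:reduce} gives the bound for $\Err_\nu$.

\emph{Step 3: higher moments.} Let $s=1$ and $\langle x\rangle^n\kappa_0\in L^2$. Then $w\in C([0,\infty);H^n)$ by Lemma~\ref{lem:wp}. Put $X_m=\|w\|_{H^m}$, so that $X_1\le C\ee^{L\tau}$.

Let $2\le m\le n$, and let $\partial^m$ be a derivative of order $m$. Then $\partial^mN(w)-N'(w)\partial^mw$ is a sum of terms $\cT(\partial^{m_1}w,\partial^{m_2}w,\partial^{m_3}w)$ with all $m_i\le m-1$ and $\min m_i\le m-2$. By \eqref{eq:tri} and \eqref{eq:hardy}, each term has $L^2$ norm at most $CX_{m-1}^{5/2}X_m^{1/2}$. Lemma~\ref{lem:skew} then gives
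\[
 \tfrac{\dd}{\dd\tau}X_m\le LX_m+CX_{m-1}^{5/2}X_m^{1/2}.
\]
By induction, $X_m\le C\exp(5^{m-1}L\tau)$. Therefore
\[
 \|\cE\|_{H^n}+\|f-w\|_{H^n}\le C\exp(5^nL\tau),\qquad\|\cE\|+\|f-w\|\le C\ee^{-\tau/4}.
\]
We now use $\|u\|_\infty\le C\|u\|^{1-d/(2n)}\|u\|_{H^n}^{d/(2n)}$. If $L$ is small in terms of $d$, then $\|\cE\|_\infty$ and $\|f-w\|_\infty$ decay exponentially in $\tau$. By \eqref{eq:pointwise}, $f$ and $w$ are bounded in $L^\infty$ uniformly in $\tau$. Since $|\nu|$ is the $L^2$ limit of $|f(\tau)|$, it is bounded as well. This proves the last assertion.
\end{proof}

\end{document}
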